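\documentclass[aps,12pt,final,notitlepage,oneside,onecolumn,nobibnotes,nofootinbib,noshowpacs,centertags]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\Phib}{\bar\Phi}
\newcommand{\D}{\mathcal D}

\begin{document}
\title{Fluctuations and an exclusion region for the chiral critical endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  An analytic bound on chiral criticality is proven for the
  renormalization group flow of the two-flavor Polyakov-quark-meson
  model. The meson fluctuations obey a maximum principle, which gives
  $m_\sigma^2\ge(1-c_*/c)\,m_\pi^2$. Here $c$ is the explicit symmetry
  breaking and $c_*$ is an integral over the quark loop alone, which we
  bound in closed form. For physical vacuum input the chiral potential
  has a single non-degenerate minimum for $T\ge100$ MeV and
  $\mu_B\le500$ MeV, in every Polyakov-loop background with
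  $0\le\Phi\le\Phib\le1$ and $\Phib-\Phi\le1/6$. In the quark-meson
  model a critical endpoint is excluded at these temperatures up to
  $\mu_B=720$ MeV. The bounds do not depend on the sigma mass, the
  cutoff, the shape of the regulators, the glue potential or its
  density dependence. Where they hold, the condensate can jump or
  become critical only if the Polyakov loop is singular at the same
  point.
\end{abstract}

\maketitle

\section{Introduction}

The beam energy scan at RHIC and the programs at FAIR, NICA and HIAF
search for a critical endpoint (CEP) of the chiral transition. For this
search it is important to know where in the plane of temperature $T$
and baryon chemical potential $\mu_B=3\mu$ such a point cannot lie, and
on which assumptions its absence rests.

Lattice QCD reaches real $\mu_B$ by extrapolation. Contours of constant
entropy, combined with freeze-out information, exclude a CEP below
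$\mu_B=450$ MeV at the $2\sigma$ level \cite{Borsanyi}; see
\cite{Lacey} for a critical comment. Functional QCD calculations find an
endpoint at $(T,\mu_B)=(107,635)$ MeV \cite{FPR}, and current results
cluster at $\mu_B=600$--$700$ MeV \cite{FP}. The
Polyakov-quark-meson (PQM) model \cite{SPW} is a low-energy truncation
of these calculations. Herbst, Pawlowski and Schaefer solved its
functional renormalization group (FRG) flow with a density-dependent
scale $T_0(\mu)$ in the glue potential \cite{HPS,Schaefer}. They found
no CEP at small $\mu$, and chiral and deconfinement lines that stay
close to each other.

These findings are numerical and belong to particular parameter sets.
Model endpoints are known to be sensitive to the sigma mass \cite{SW},
and the FRG phase diagram depends on the cutoff and the regulator
\cite{Stoll}. The closest analytic result is the no-go theorem of Hidaka
and Yamamoto \cite{HY}. They derive $m_\sigma\ge m_\pi$ in large-$N_c$
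QCD and so exclude a CEP outside the region where the isospin theory has
a pion condensate. Meson loops are absent in that limit. It is not
evident that they are harmless, since scalar fluctuations do induce
first-order transitions in other chiral models \cite{Fejos}.

Here we prove a mass inequality for $N_c=3$ and real $\mu$ that includes
the full non-linear meson flow and holds for all stable quartic initial
potentials at once. It yields an explicit exclusion region and an exact
relation between chiral and Polyakov-loop singularities. We use the
known interpretation of the flow as a non-linear diffusion equation
\cite{Fluid} and the classical first-contact argument for such equations
\cite{PW}. The inequality is similar in spirit to the
Griffiths-Hurst-Sherman inequality for ferromagnets \cite{GHS}. It
differs from the usual convexity of the effective potential \cite{LPV},
which allows both coexistence and criticality. To our knowledge neither
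the inequality nor the resulting region has been given before.

\section{A bound beyond mean-field}

We work at $T>0$ and $\mu\ge0$ with homogeneous fields. The grand
potential is
\begin{equation}
 \Omega=U_{k=0}(\sigma)-c\,\sigma+\mathcal U(\Phi,\Phib),\qquad c>0 .
\end{equation}
The Polyakov loops $\Phi,\Phib\in[0,1]$ are constant backgrounds during
the flow, and their equations of motion are imposed at $k=0$. The glue
potential $\mathcal U$, which contains $T_0(\mu)$, is left arbitrary.
With primes denoting $\sigma$-derivatives, the flow reads \cite{HPS}
\begin{equation}
 \partial_kU_k=F_k(m_\sigma^2)+3F_k(m_\pi^2)-Q_k(\sigma),\qquad
 m_\sigma^2=U_k'',\quad m_\pi^2=U_k'/\sigma .
 \label{flow}
\end{equation}
For a regulator with $\partial_kR_k\ge0$ the meson loop has the form
\begin{equation}
 F_k(M)=\frac T2\sum_n\int\!\frac{d^3p}{(2\pi)^3}\,
 \frac{\partial_kR_k}{(2\pi nT)^2+p^2+R_k+M}
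 =\int\frac{d\eta_k(a)}{a+M},\qquad d\eta_k\ge0 .
 \label{F}
\end{equation}
Only the last representation will be used. The quark regulator replaces
the spatial momentum $p$ by a function $P_k(p)\ge p$ that does not
decrease with $k$. With the Yukawa coupling $h$,
\begin{equation}
 Q_k(\sigma)=6\int\!\frac{d^3p}{(2\pi)^3}\,(\partial_kP_k^2)\,
 g(P_k^2+h^2\sigma^2),\qquad
 g(E^2)=\frac{1-N_q-N_{\bar q}}{E},
 \label{Q}
\end{equation}
where
\begin{equation}
 N_q=\frac{\Phi x+2\Phib x^2+x^3}{1+3\Phi x+3\Phib x^2+x^3},\qquad
 x=e^{(\mu-E)/T},
 \label{Nq}
\end{equation}
and $N_{\bar q}$ follows from $\mu\to-\mu$, $\Phi\leftrightarrow\Phib$.
As usual, $\partial_kR_k$ and $\partial_kP_k^2$ fall off rapidly at
large $p$. The flow of \cite{HPS,Schaefer} is the case
$R_k=(k^2-p^2)_+$, $P_k=\max(k,p)$, where $y_+=\max(y,0)$.

We assume that the initial potential $U_\Lambda$, including any
medium-dependent term added to it, is a convex function of $\sigma^2$.
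This covers $\lambda(\sigma^2-v^2)^2/4$ for all $\lambda>0$ and either
sign of $v^2$. By a solution of (\ref{flow}) we mean a function with the
following properties.
\begin{enumerate}
\item[(i)] It is even in $\sigma$ and smooth for $0<k\le\Lambda$. The
  regularized inverse propagators $a+m_\sigma^2$ and $a+m_\pi^2$ are
  positive on the support of $\eta_k$.
\item[(ii)] The loops decouple at large fields. For
  $\delta U=U_k-U_\Lambda$, the functions $\delta U$, $\delta U'$ and
  $\sigma\,\delta U''$ vanish as $\sigma\to\infty$, uniformly on each
  interval $0<k_0\le k\le\Lambda$.
\item[(iii)] The pointwise limit $U_0=\lim_{k\to0}U_k$ exists.
\end{enumerate}
Condition (ii) is the natural boundary condition, because the right-hand
side of (\ref{flow}) is $O(1/\sigma)$ for a quartic potential. Our
estimates hold for every such solution. Its existence is taken for
granted, as it is in numerical work.

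The quantity that can be controlled is
\begin{equation}
 G_k(\sigma)=\D U_k=\sigma\,(m_\pi^2-m_\sigma^2),\qquad
 \D=\partial_\sigma-\sigma\,\partial_\sigma^2 .
\end{equation}
If the gap equation $U'=c$ holds and $m_\sigma=0$, then $G=c$. On the
other hand $G_\Lambda\le0$, because for any constant $\gamma$
\begin{equation}
 \frac{\partial^2(U_k-\gamma\sigma)}{\partial(\sigma^2)^2}
 =\frac{\gamma-G_k}{4\sigma^3}.
 \label{conv}
\end{equation}
Criticality thus requires the flow to raise $G$ from zero to $c$. Our
central result is that the mesons never raise its maximum:
\emph{for all $\sigma\ge0$ and $0<k\le\Lambda$,}
\begin{equation}
 G_k(\sigma)\le\gamma_k\equiv\int_k^\Lambda dk'\,j_{k'},\qquad
 j_k=\sup_{\sigma\ge0}\D Q_k(\sigma).
 \label{max}
\end{equation}

For the proof, note that $\D Q_k$ vanishes at $\sigma=0$ and, locally
uniformly in $k>0$, at infinity. Hence $j_k$ is non-negative and
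continuous. Fix $k_0>0$ and $\epsilon>0$, and consider
$H=G_k-\gamma_k-\epsilon(2\Lambda-k)$ for $k_0\le k\le\Lambda$. This
function is negative at $k=\Lambda$, at $\sigma=0$ and, by (ii), at all
sufficiently large $\sigma$. Suppose that it is not negative everywhere.
By compactness there is a largest $k$ at which $H$ has a zero, located
at some $\sigma>0$. At this point
\begin{equation}
 G>0,\qquad G'=0,\qquad G''\le0,\qquad \partial_kH\le0 .
 \label{touch}
\end{equation}
We evaluate both meson loops there, writing $F_M\le0$ and $F_{MM}$ for
the derivatives of (\ref{F}). The identity $G'=-\sigma(m_\sigma^2)'$
gives $(m_\sigma^2)'=0$ and $G''=-\sigma(m_\sigma^2)''$. Therefore
\begin{equation}
 \D F_k(m_\sigma^2)=F_M(m_\sigma^2)\,G''\ge0 .
 \label{sig}
\end{equation}
The identity $(m_\pi^2)'=-G/\sigma^2$ gives
$(m_\pi^2)''=2G/\sigma^3$ at the same point. Therefore
\begin{align}
 \D F_k(m_\pi^2)
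 &=\frac{G}{\sigma^2}\Big[-3F_M(m_\pi^2)
   -(m_\pi^2-m_\sigma^2)F_{MM}(m_\pi^2)\Big]\nonumber\\
 &=\frac{G}{\sigma^2}\int d\eta_k(a)\,
   \frac{(a+m_\pi^2)+2(a+m_\sigma^2)}{(a+m_\pi^2)^3}\ge0
 \label{pi}
\end{align}
by (i). Applying $\D$ to (\ref{flow}) now gives $\partial_kG\ge-j_k$,
that is, $\partial_kH\ge\epsilon$. This contradicts (\ref{touch}).
Letting $\epsilon$ and $k_0$ tend to zero proves (\ref{max}).

The argument needs only the signs of the meson loops, so it remains
valid when the propagators come close to their poles in the infrared.
It also applies to a non-convex $U_\Lambda$ if
$\sup_\sigma G_\Lambda$ is added to $\gamma_k$.

The cutoff and the quark regulator can be eliminated as well. Let
$g_{ss}$ be the second derivative of $g(s)$, and define
\begin{equation}
 c_*=\frac{8h}{\pi^2}\int_0^\infty dq\,q^4S(q),\qquad
 S(q)=\sup_{m\ge0}\big[-m^3g_{ss}(q^2+m^2)\big]\ge0 .
 \label{cstar}
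\end{equation}
With $m=h\sigma$ one has $\D g(P_k^2+m^2)=-4hm^3g_{ss}$. We take the
supremum under the integral in (\ref{Q}) and substitute $q=P_k(p)$ for
$k$ at fixed $p$. This gives
\begin{equation}
 \gamma_k\le24h\int\!\frac{d^3p}{(2\pi)^3}\int_p^\infty dq\,2q\,S(q)
 =c_* .
\end{equation}
By (\ref{conv}), $U_k-c_*\sigma$ is convex in $\sigma^2$ for every
$k>0$. Convexity survives pointwise limits, so
$V(\sigma^2)=U_0(\sigma)-c_*\sigma$ is convex too.

Now let $c>c_*$, and let $\sigma_0$ be a stationary point or a local
minimum of $\Omega=V(\sigma^2)-(c-c_*)\sigma+\mathcal U$ with respect to
$\sigma\ge0$. Convexity gives
$V(\sigma^2)-V(0)\le\text{const}\cdot\sigma^2$ near the origin, so
$\sigma_0>0$. The function $V$ then has a supporting line of slope
$(c-c_*)/2\sigma_0$ at $\sigma_0^2$. Inserting this line we obtain,
\emph{for all $\sigma\ge0$ at fixed $\Phi$ and $\Phib$,}
\begin{equation}
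 \Omega(\sigma)-\Omega(\sigma_0)\ge
 \frac{c-c_*}{2\sigma_0}\,(\sigma-\sigma_0)^2 .
 \label{gap}
\end{equation}
Thus $\sigma_0$ is the only solution of the gap equation, and there is
no coexisting or metastable state in this background. Since
$m_\pi^2=c/\sigma_0$, the in-medium curvature masses obey
\begin{equation}
 m_\sigma^2\ge\Big(1-\frac{c_*}{c}\Big)\,m_\pi^2 .
 \label{mass}
\end{equation}

In the coupled system the Polyakov loops respond to the condensate, so
we also have to compare different backgrounds. Consider two flows with
the same $T$ and $U_\Lambda$ and with parameters
$(\mu_i,\Phi_i,\Phib_i)$, $i=1,2$. They satisfy
\begin{equation}
 |U_k^{(1)}-U_k^{(2)}|\le\Delta_k\equiv
 \int_k^\Lambda dk'\,\sup_\sigma|Q_{k'}^{(1)}-Q_{k'}^{(2)}| .
 \label{comp}
\end{equation}
To see this, repeat the above argument for
$H=U_k^{(1)}-U_k^{(2)}-\Delta_k-\epsilon(2\Lambda-k)$. At a first zero
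of $H$ the first derivatives of the two potentials agree and
$U^{(1)\prime\prime}\le U^{(2)\prime\prime}$. Neither squared meson mass
of the first flow then exceeds that of the second. This includes the
case $\sigma=0$, where $m_\pi^2=m_\sigma^2$. Since $F_k$ decreases,
(\ref{flow}) gives $\partial_kH\ge\epsilon$, again a contradiction.
Exchanging the labels completes the proof of (\ref{comp}).

The denominator in (\ref{Nq}) is at least $1+x^3$, so the occupation
numbers have bounded derivatives with respect to $\mu/T$, $\Phi$ and
$\Phib$. Hence $\Delta_0$ is at most a constant $C/2$ times the sum of
the differences of these parameters, with $C$ depending only on
$\Lambda$ and the regulator. Suppose that $c_*\le c_1<c$ for both flows,
and let $\sigma_1$ and $\sigma_2$ be their condensates. We apply
(\ref{gap}) to each flow at the condensate of the other and add. The
terms $c\sigma$ and $\mathcal U$ cancel, and (\ref{comp}) gives
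\begin{equation}
 \frac{(\sigma_1-\sigma_2)^2}{\max(\sigma_1,\sigma_2)}
 \le\frac{2\Delta_0}{c-c_1}
 \le\frac{C}{c-c_1}\left(\frac{|\mu_1-\mu_2|}{T}
 +|\Phi_1-\Phi_2|+|\Phib_1-\Phib_2|\right).
 \label{lock}
\end{equation}
This holds in particular for any two solutions of the full equations of
motion, whatever the glue potential.

\section{Constraints on the phase structure}

It remains to find where $c_*<c$. We factorize
$1+3\Phi x+3\Phib x^2+x^3=\prod_{i=1}^3(1+z_ix)$, so that
$z_1z_2z_3=1$. A real $z_i$ must be positive. If all three are real, the
inequality of arithmetic and geometric means and $\Phi\le1$ force
$z_i=1$. In every case we may therefore write
$z_{1,2}=e^{\psi\pm i\theta}$ and $z_3=e^{-2\psi}$ with
$0\le\theta\le\pi$, as for the complex saddle points of \cite{NOP}. Then
\begin{equation}
 3\Phi=e^{-2\psi}+2e^{\psi}\cos\theta,\qquad
 3\Phib=e^{2\psi}+2e^{-\psi}\cos\theta ,
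 \label{param}
\end{equation}
and $\Phi,\Phib\ge0$ implies $\cos\theta\ge-e^{-3|\psi|}/2$. In
particular $\theta\le2\pi/3$.

The occupation numbers are averages of three Fermi functions with
chemical potentials $\mu+T\ln z_i$. Their Matsubara representation is
\begin{equation}
 g(s)=\frac{4T}{3}\sum_{(\omega,\nu)}
 \mathrm{Re}\,\frac1{s+(\omega+i\nu)^2},
\end{equation}
where the sum runs over the modes
\begin{equation}
 (\omega,\nu)=\big([(2n+1)\pi\pm\theta]T,\ |\mu+\psi T|\big),\quad
 \big((2n+1)\pi T,\ |\mu-2\psi T|\big),\qquad n\ge0 .
 \label{modes}
\end{equation}
Modes with $\nu=0$ contribute negatively to $-g_{ss}$ and can be dropped
in an upper bound. For the others put $b=2\omega\nu$ and
$u=(s+\omega^2-\nu^2)/b$. Then $s+(\omega+i\nu)^2=b(u+i)$ and
\begin{equation}
 -g_{ss}\le\frac{8T}{3}\sum_{(\omega,\nu)}\frac{\varphi(u)}{b^3},
 \qquad
 \varphi(u)=-\mathrm{Re}\,\frac1{(u+i)^3}=\frac{u(3-u^2)}{(1+u^2)^3}.
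 \label{gss}
\end{equation}

A first consequence is immediate. If $\omega/\nu\ge2+\sqrt3$ for all
modes, then $u\ge\sqrt3$ and $c_*=0$. For $\Phi=\Phib$, where $\psi=0$,
the condition reads $\mu\le(2-\sqrt3)(\pi-\theta)T$. Thus
\emph{$m_\sigma\ge m_\pi$ for every $c>0$ if $\mu_B/T\le0.84$}, and for
$\Phi=\Phib=1$ this extends to $\mu_B/T\le2.52$. In these wedges the
large-$N_c$ inequality of \cite{HY} survives the meson fluctuations.

For larger $\mu$ we use
\begin{equation}
 \varphi(u)\le\tfrac{27}{100}\,(2-u)_+^3\qquad\text{for all real }u .
 \label{cubic}
\end{equation}
This is clear for $u\ge\sqrt3$, where $\varphi\le0$, and for $u\le0$,
since $|\varphi|\le1$. For $0<u<\sqrt3$ put $y=u(1-u)^2\in[0,1)$. After
multiplication by $(1+u^2)^3$ the claim becomes
\[
 2-(1+2/u)\,y\le\tfrac{27}{100}\,(2-y)^3 .
\]
The right-hand side is convex, and its tangent at $y=1/3$ is $2-9y/4$.
This settles $u\le8/5$. For $u>8/5$ we have $y>0.576$ and $1+2/u>2.15$.
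The function $0.27(2-y)^3+2.15\,y$ increases on $[0.576,1]$ and exceeds
$2.01$ at the left end, which completes the proof of (\ref{cubic}).

With $\kappa^2=\nu^2+4\omega\nu-\omega^2$ and $s=q^2+m^2$ one has
$2-u=(\kappa^2-q^2-m^2)/b$. Only modes with $\kappa^2>0$ contribute, and
for each of them
\[
 \sup_{m\ge0}\,m^3(\kappa^2-q^2-m^2)_+^3
 =\frac{8\,(\kappa^2-q^2)_+^{9/2}}{81\sqrt3},\qquad
 \int_0^\kappa dq\,q^4(\kappa^2-q^2)^{9/2}
 =\frac{9\pi}{4096}\,\kappa^{14}.
\]
Each mode thus adds at most $hT\kappa^{14}/(800\sqrt3\,\pi b^6)$ to
(\ref{cstar}). We arrive at a finite sum, \emph{valid for all
$\Phi,\Phib\in[0,1]$,}
\begin{equation}
 c_*\le\frac{hT}{400\sqrt3\,\pi}\sum_{(\omega,\nu)}W(\omega,\nu),
 \qquad W=\nu^2\,\Psi\Big(\frac\omega\nu\Big),\qquad
 \Psi(r)=r\Big(2+\frac1{2r}-\frac r2\Big)_+^7 .
 \label{closed}
\end{equation}
In the vacuum $c=m_\pi^2f_\pi$ and $h=m_q/f_\pi$. We take the values
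$m_\pi=138$ MeV, $f_\pi=93$ MeV and $m_q=298$ MeV of \cite{HPS}. Then
$400\sqrt3\,\pi\,c/h>1.203$ GeV$^3$, so that
\begin{equation}
 \frac{c_*}{c}\le\frac{T\sum W}{1.203\ \mathrm{GeV}^3}.
 \label{crit}
\end{equation}
For other vacuum values the right-hand side scales as
$m_q/(m_\pi f_\pi)^2$. No further parameter enters.

The function $\Psi$ vanishes for $r\ge2+\sqrt5\approx4.236$. Below this
value, with $L=2+1/(2r)-r/2$,
\begin{equation}
 K\equiv-\frac{d\ln\Psi}{d\ln r}=\frac{8r^2-4r+6}{1+4r-r^2}>2,\qquad
 \frac{d^2\Psi}{dr^2}
 =7L^5\Big(2r+\frac5{2r}+\frac3{2r^3}-2\Big)>0 .
 \label{K}
\end{equation}
The first inequality is equivalent to $10r^2-12r+4>0$. Hence $r^2\Psi$
decreases, while $W$ increases with $\nu$ and is decreasing and convex
in $\omega$. For $\Phi=\Phib$ we have $\cos\theta=(3\Phi-1)/2$. The
bound (\ref{crit}) then increases with $\mu$ and decreases with $T$. By
convexity each pair of modes $(2n+1)\pi\pm\theta$ contributes more as
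$\theta$ grows, so the bound also decreases with $\Phi$. One evaluation
of $\Psi$ per mode therefore settles a whole quadrant of the phase
diagram. Table~\ref{tab} lists five such quadrants.

\begin{table}[h]
\caption{Bounds on $c_*/c$ from (\ref{crit}) for $\Phi=\Phib$, where
  $T\sum W=T\mu^2\sum\Psi(r)$. The ratios $r=\omega/\mu$ refer to the
  corner of each region, and the values of $\Psi$ are rounded up. In the
  last two rows each mode occurs three times.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccllc}
 $\Phi$ & $T$ [MeV] & $\mu_B$ [MeV] & $r/\pi$ & $\Psi(r)$ & $c_*/c$\\
\hline
 $\ge0$ & $\ge100$ & $\le500$ & 1/5, 3/5, 1 & 364.2, 13.4, 0.1 & $<0.88$\\
 $\ge0$ & $\ge150$ & $\le570$ & 5/19, 15/19, 25/19 & 200.7, 1.9, 0.1 & $<0.92$\\
 $\ge1/3$ & $\ge100$ & $\le600$ & 1/4, 1/2, 3/4, 5/4 & 225.0, 31.3, 3.0, 0.1 & $<0.87$\\
 $1$ & $\ge100$ & $\le720$ & 5/12, 5/4 & 60.1, 0.1 & $<0.87$\\
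 $1$ & $\ge50$ & $\le570$ & 5/19, 15/19, 25/19 & 200.7, 1.9, 0.1 & $<0.92$\\
\end{tabular}
\end{ruledtabular}
\end{table}

At finite density the two Polyakov loops differ. The first row of the
table is stable against such a splitting:
\begin{equation}
 c_*<0.88\,c\quad\text{for}\quad
 T\ge100\ \mathrm{MeV},\ \ \mu_B\le500\ \mathrm{MeV},\ \
 0\le\Phi\le\Phib\le1,\ \ \Phib-\Phi\le\tfrac16 .
 \label{main}
\end{equation}
To show this we first bound $\psi$. From (\ref{param}),
\begin{equation}
 3(\Phib-\Phi)=4\sinh\psi\,(\cosh\psi-\cos\theta),
 \label{split}
\end{equation}
so $\psi\ge0$. The cubic polynomial in (\ref{Nq}) vanishes at
$x=-\zeta$ with $\zeta=e^{2\psi}$, which gives
\[
 \zeta/2\ge3\zeta(\Phib-\Phi)=\zeta^3-1-3\Phib\,\zeta(\zeta-1)
 \ge(\zeta-1)^3 .
\]
Hence $\zeta\le2$ and $\psi<0.347$. Put $\alpha=\pi-\theta\ge\pi/3$. If
$\alpha\le\pi/2$, then (\ref{split}) gives the stronger bound
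$\psi\le1/8$. In either case $\psi\le2\alpha/9$.

Next we reduce (\ref{main}) to the corner of the region. For the third
family in (\ref{modes}), $\nu\le\max(\mu,2\psi T)$ and
$W(\pi T,2\psi T)=0$. Its contribution is therefore at most that with
$\nu=\mu$, whose monotonicity we already know. The other modes increase
with $\mu$. For them $\beta\equiv\psi T/\nu\le2r/9$, and at fixed
$\mu$, $\theta$, $\psi$
\[
 \frac{\partial\ln(TW)}{\partial\ln T}=1+2\beta-K(1-\beta)
 \le-\frac{45-88r+73r^2-12r^3}{9\,(1+4r-r^2)}<0
\]
wherever $W>0$. Indeed, for $r\le2$ the numerator is at least
$45-88r+49r^2>0$. For $2\le r\le4.24$ the concave function
$73r-12r^2-88$ is positive, since it is so at both ends. It thus
suffices to take $T=100$ MeV and $\mu=5T/3$. We measure $\omega$ and
$\nu$ in units of $T$, so that $\nu=5/3+\psi$ for the first two
families. The third family contributes at most $W(\pi,5/3)<37.2$.

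If $\alpha\le\pi/2$, the condition $\Phi\ge0$ gives
\[
 \alpha\ge\arccos\big(e^{-3\psi}/2\big)\ge\frac\pi3\,(1+3\psi/5)^2 .
\]
The second inequality holds on $0\le\psi\le1/8$ because the difference
of its two sides is concave, vanishes at $\psi=0$ and is positive at
$\psi=1/8$, where the sides are $1.220$ and $1.210$. For the lowest mode
both factors of $W=(\nu^4/\omega^2)\cdot r^2\Psi(r)$ are therefore at
most their values at $(\omega,\nu)=(\pi/3,5/3)$. Using $\nu<1.8$ for the
higher modes,
\begin{align*}
 \sum W&\le W(\tfrac\pi3,\tfrac53)+W(\tfrac{3\pi}2,1.8)
 +W(\tfrac{7\pi}3,1.8)+37.2\\
 &<1011.7+3.6+0.1+37.2<1053 .
\end{align*}
If $\alpha\ge\pi/2$, we use $\nu<2.02$ and, by convexity, replace
$\theta$ by $\pi/2$:
\begin{align*}
 \sum W&\le W(\tfrac\pi2,2.02)+W(\tfrac{3\pi}2,2.02)
 +W(\tfrac{5\pi}2,2.02)+37.2\\
 &<939+14+0.1+37.2<1053 .
\end{align*}
In both cases $T\sum W<1.053$ GeV$^3$ in physical units, and
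(\ref{crit}) yields (\ref{main}).

For the quark-meson model, $\Phi=\Phib=1$, these estimates settle the
question. By (\ref{gap}) and (\ref{mass}) there is neither a first-order
transition nor a CEP in the last two regions of Table~\ref{tab}. The
same holds in the region (\ref{main}) whenever the Polyakov loops are
prescribed as smooth functions of $T$ and $\mu$. The endpoint of
\cite{FPR} lies inside the fourth region of the table. With the above
vacuum input, the quark-meson flow (\ref{flow}) cannot reproduce it for
any sigma mass, cutoff or regulator of the class considered.

For self-consistent Polyakov loops the relevant statement is
(\ref{lock}), with $c_1=0.88\,c$ in the region (\ref{main}). Two phases
that coexist there with different condensates must have different
Polyakov loops. Likewise, suppose that the condensate behaves as
$|\sigma-\sigma_c|\propto|\mu-\mu_c|^{1/\delta}$ on a critical isotherm,
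with $\delta>2$ as in mean-field theory and in the Ising class. Then
(\ref{lock}) requires
\begin{equation}
 |\Phi-\Phi_c|+|\Phib-\Phib_c|\ge
 \text{const}\cdot|\mu-\mu_c|^{2/\delta}
\end{equation}
near $\mu_c$, with a positive constant. The Polyakov loops thus have an
unbounded slope at the very same point. A joint transition of this kind
cannot be excluded without information on $\mathcal U$. By (\ref{comp})
the matter sector changes the potential for $\Phi$ only by a bounded
amount, so a sufficiently strong first-order glue potential keeps its
transition even at $\mu=0$.

In summary, the absence of chiral criticality at small chemical
potential, observed numerically in \cite{HPS,Schaefer}, follows from a
maximum principle and holds for a whole class of initial potentials and
regulators. Meson fluctuations cannot close the gap (\ref{mass}), and
the quark loop is too weak to do so for $T\ge100$ MeV up to
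$\mu_B=500$--$720$ MeV, depending on the background. Within this range a
chiral jump or critical point must coincide with a singularity of the
Polyakov loop, for any $T_0(\mu)$. The range extends beyond the lattice
value of $450$ MeV, but it refers to the truncation (\ref{flow}) and
does not replace a bound in full QCD. Baryons, running Yukawa couplings
and inhomogeneous phases are not included, and we have not bounded the
distance between two smooth crossover lines. Whether a given glue
potential produces a joint transition inside the region has to be
decided separately.

\end{document}
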